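\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ATL}{\mathsf{ATL}}
\newcommand{\CTL}{\mathsf{CTL}}
\newcommand{\LTL}{\mathsf{LTL}}
\newcommand{\EXP}{\textup{\textsc{Exptime}}}
\newcommand{\EXPS}{\textup{\textsc{Expspace}}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\U}{\mathbin{\mathsf{U}}}
\newcommand{\R}{\mathbin{\mathsf{R}}}
\newcommand{\str}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\p}[1]{\mathit{#1}}
\newcommand{\sys}{\p{sys}}
\newcommand{\env}{\p{env}}
\newcommand{\exec}{\p{exec}}
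\newcommand{\Tower}{\p{Tower}}
\newcommand{\Cur}{\p{Cur}}
\newcommand{\Inh}{\p{Inh}}
\newcommand{\push}{\mathsf{push}}
\newcommand{\pop}{\mathsf{pop}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\nx}{{\bigcirc}}

\title{Module checking of pushdown multi-agent systems:\\
tight bounds for every order and nesting depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bozzelli, Murano and Peron proved that module checking of pushdown multi-agent systems against $\ATL^*$ is 4\EXP-complete, and left the case of $\ATL^+$ open. We determine the complexity for every order $k\ge1$ of the stack and all bounds on the nesting of strategic quantifiers and of temporal modalities. Without nesting the problem is $(k+1)$-\EXP-complete, and each kind of nesting adds exactly one exponential, already at depth two. Thus it is $(k+2)$-\EXP-complete for $\ATL^+$ and $(k+3)$-\EXP-complete for $\ATL^*$. Both lower bounds hold for one fixed two-agent turn-based system. For ordinary stacks, this shows that $\ATL^+$ is 3\EXP-complete and that the formula alone accounts for the 4\EXP-hardness of $\ATL^*$. We also show that if the system agents use memoryless strategies, the problem is undecidable for a fixed $\ATL$ formula.
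\end{abstract}

\section{Introduction}

\emph{Module checking}~\cite{KV96} asks whether an open system meets its specification in every environment. An environment may disable some of its own choices, depending on the history, so the specification has to hold in many prunings of the computation tree. Jamroga and Murano~\cite{JM15} extended the problem to multi-agent systems and to the alternating-time logics $\ATL$ and $\ATL^*$~\cite{AHK02}. For finite-state systems it is \EXP-complete for $\ATL$ and 3\EXP-complete for $\ATL^*$~\cite{BM17}.

\paragraph{Verification of pushdown systems.}
A stack models recursion, and a stack of order $k$ (a stack of stacks, nested $k$ times) models recursion with higher-order procedures. Pushdown module checking is 2\EXP-complete for $\CTL$ and 3\EXP-complete for $\CTL^*$~\cite{BMP10}. Pushdown games with $\LTL$ objectives are also 3\EXP-complete~\cite{LMS04}. At higher orders, tight bounds are known for parity games~\cite{CW07,BCH21} and for model checking temporal logics~\cite{HT10}, and decidability results are known for Strategy Logic~\cite{MMS20}.

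The closest work is that of Bozzelli, Murano and Peron~\cite{BMP26}. They show that module checking of pushdown multi-agent systems (PMS) is 2\EXP-complete for $\ATL$ and 4\EXP-complete for $\ATL^*$, with both the system and the formula given as input. They end with two questions. One is the complexity for $\ATL^+$, which their results place between 2\EXP\ and 4\EXP. The other concerns imperfect information with memoryless strategies.

\paragraph{Our contribution.}
Let $\ATL^*[d,t]$ be the fragment in which strategic quantifiers are nested to depth at most $d$, and temporal modalities are nested to depth at most $t$ within each path formula. Then $\ATL^+=\ATL^*[\infty,1]$. We prove that module checking of order-$k$ systems against $\ATL^*[d,t]$ is complete for
\[
\bigl(k+\min(d,2)+\min(t,2)-1\bigr)\text{-}\EXP ,
\]
and we determine when the lower bound holds for a fixed system; see Table~\ref{tab} and Theorem~\ref{thm:main}. For $k=1$ this answers the first question of~\cite{BMP26}. It also strengthens the main theorem of~\cite{BMP26} in two ways: 4\EXP-hardness holds for a fixed system, and it holds for $\ATL^*[2,2]$, where neither depth can be lowered.

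For the second question, we show that memoryless strategies make the problem undecidable even when no information is hidden (Theorem~\ref{thm:memoryless}).

\begin{table}[t]
\centering\small
\begin{tabular}{|l||c|c|c|}
\hline
Logic & Order $1$ & Order $k$ & Hard for a fixed system\\
\hline\hline
$\ATL$ & 2\EXP~\cite{BMP26} & $(k+1)$-\EXP & yes\\
$\ATL^+$ & 3\EXP & $(k+2)$-\EXP & yes\\
$\ATL^*$ & 4\EXP~\cite{BMP26} & $(k+3)$-\EXP & yes\\
\hline
$\ATL^*[1,1]$ & 2\EXP & $(k+1)$-\EXP & no\\
$\ATL^*[1,t]$, $t\ge2$ & 3\EXP & $(k+2)$-\EXP & iff $t=\infty$\\
$\ATL^*[d,1]$, $d\ge2$ & 3\EXP & $(k+2)$-\EXP & iff $d=\infty$\\
$\ATL^*[d,t]$, $d,t\ge2$ & 4\EXP & $(k+3)$-\EXP & iff $\infty\in\{d,t\}$\\
\hline
\end{tabular}
\caption{Complexity of pushdown module checking. All bounds are tight.}\label{tab}
\end{table}

The reduction in~\cite{BMP26} encodes three levels of counters and uses the stack to replay a computation. We start instead from alternating machines that have a stack of their own, whose power was determined in~\cite{LLS84,Eng91}. Hague and To~\cite{HT10} used such machines for model checking. The system can then simulate the stack directly, and the formula only has to simulate a tape, in the same way for all $k$.

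Several other ingredients are borrowed. Comparing addressed cells through side branches goes back to~\cite{VS85}, and to~\cite{JL03} for $\CTL^+$. Using a strategy of the system to isolate a block, whose bits the environment then enumerates, is an idea of~\cite{BM17,BMP26}. Conjunctions of reachability goals are used to encode truth assignments in~\cite{FH10}. Our upper bounds adapt the annotated trees of~\cite{SF06,BMP26}.

Section~\ref{sec:prelim} gives the definitions and the main theorem. Sections~\ref{sec:upper} and~\ref{sec:lower} prove the upper and lower bounds. Section~\ref{sec:memoryless} treats memoryless strategies, and Section~\ref{sec:conc} concludes.

\section{Preliminaries}\label{sec:prelim}

Let $\Tower(n,0)=n$ and $\Tower(n,h+1)=2^{\Tower(n,h)}$. The class $h$-\EXP\ is deterministic time $\Tower(n^{O(1)},h)$. Let $\p{AP}$, $\p{Ag}$ and $\p{Ac}$ be finite sets of propositions, agents and actions. For $A\subseteq\p{Ag}$, an \emph{$A$-decision} is an element of $\p{Ac}^A$. It is \emph{full} if $A=\p{Ag}$.

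\paragraph{Concurrent game structures (CGS).}
A CGS has a set of states labelled by subsets of $\p{AP}$, an initial state, and a partial function that maps a state and a full decision to a successor state. Every state has a successor. The \emph{results} of an $A$-decision at a state are the successors given by its full extensions. The decision is \emph{available} if it has a result. A \emph{strategy} for $A$ maps each finite path to an $A$-decision available at its last state. Its \emph{outcomes} are the infinite paths that always move to a result of the prescribed decision. A CGS is \emph{turn-based} if at each state at most one agent, the \emph{owner}, has a choice.

\paragraph{Pushdown multi-agent systems.}
A $1$-stack over $\Gamma$ is a word in $\Gamma^*\gamma_0$, where $\gamma_0\notin\Gamma$ is the bottom symbol. For $j\ge2$, a $j$-stack is a nonempty sequence of $(j-1)$-stacks. On a $k$-stack, $\push_1^\gamma$ and $\pop_1$ add and remove a symbol on the topmost $1$-stack. For $2\le j\le k$, $\push_j$ duplicates the topmost $(j-1)$-stack and $\pop_j$ removes it. A pop that would remove $\gamma_0$, or the only element of a sequence, has no effect.

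\begin{definition}
A \emph{$k$-PMS} is a tuple $\cS=\langle Q,\Gamma,q_0,\p{Lab},\p{op},\Delta\rangle$. Here $Q$ is a finite set of control states, $q_0\in Q$, $\p{Lab}:Q\to2^{\p{AP}}$, and $\p{op}(q)$ is a finite sequence of operations on $k$-stacks. The partial function $\Delta:Q\times(\Gamma\cup\{\gamma_0\})\times\p{Ac}^{\p{Ag}}\to Q$ is given as a table, with at least one entry for each pair $(q,\gamma)$.
\end{definition}

The states of the induced CGS are the \emph{configurations} $(q,s)$, where $s$ is a $k$-stack, labelled by $\p{Lab}(q)$. Initially the control state is $q_0$ and the stack contains only $\gamma_0$. If $s$ has top symbol $\gamma$ and $\Delta(q,\gamma,\delta)=q'$, then $\delta$ leads from $(q,s)$ to $(q',\p{op}(q')(s))$.

A PMS of~\cite{BMP26} becomes a $1$-PMS with an isomorphic unwinding if the word pushed by a transition is recorded in its target state. Conversely, the systems in our lower bounds execute at most one operation per step, so for $k=1$ they are PMS in the sense of~\cite{BMP26}.

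\subsection{The logic $\ATL^*$ and its fragments}

Formulas are given by
\[
\varphi::=\mathtt{true}\mid p\mid\neg\varphi\mid\varphi\vee\varphi\mid\X\varphi\mid\varphi\U\varphi\mid\str{A}\varphi .
\]
They are evaluated on paths as in $\LTL$. The \emph{basic formula} $\str{A}\psi$ holds if $A$ has a strategy all of whose outcomes from the current state satisfy $\psi$. We use the usual abbreviations $\F$, $\G$ and $\R$ (release), and put $\A=\str{\emptyset}$ and $\E=\str{\p{Ag}}$. In a \emph{state formula}, all temporal modalities lie below strategic quantifiers.

For $d,t\in\{1,2,\dots,\infty\}$, a state formula is in $\ATL^*[d,t]$ if every branch of its syntax tree has at most $d$ quantifiers, and every quantifier-free segment of a branch has at most $t$ temporal modalities. As usual, $\ATL^+=\ATL^*[\infty,1]$. In $\ATL$, each quantifier is applied to $\X\alpha$, $\alpha\U\alpha'$ or $\alpha\R\alpha'$, with $\alpha,\alpha'$ state formulas. Allowing only the quantifiers $\A$ and $\E$ in $\ATL$ and $\ATL^+$ gives $\CTL$ and $\CTL^+$.

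\subsection{Pushdown module checking}

A system is \emph{open} if it has an agent $\env$ and each configuration is of one of two kinds. At an \emph{environment configuration}, the other agents have a unique available decision. At a \emph{system configuration}, $\env$ has a unique available decision.

The set $\exec(\cS)$ consists of the trees obtained from the unwinding of $\cS$ by keeping all children of each system node and a nonempty set of children of each environment node. Such a tree is a CGS, in which the decisions leading to removed children are undefined. The \emph{module-checking problem} asks whether all trees in $\exec(\cS)$ satisfy a given state formula.

\begin{theorem}\label{thm:main}
Let $k\ge1$ and $d,t\in\{1,2,\dots,\infty\}$, and put $j=\min(d,2)+\min(t,2)-1$.
\begin{enumerate}
\item Module checking of open $k$-PMS is $(k+j)$-\EXP-complete for $\ATL^*[d,t]$, and $(k+1)$-\EXP-complete for $\ATL$.
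\item There is a fixed two-agent turn-based $k$-PMS $\cU_k$ on which these lower bounds hold for $\ATL$ and whenever $\infty\in\{d,t\}$. If $d$ and $t$ are finite, the problem is in polynomial time for every fixed system.
\item The problem is in $k$-\EXP\ for every fixed formula, and $k$-\EXP-hard for some fixed $\CTL$ formula.
\end{enumerate}
\end{theorem}

The logics are closed under negation and the classes under complement. From now on we therefore consider the dual problem: does \emph{some} tree in $\exec(\cS)$ satisfy $\varphi$?

\section{Decision procedures}\label{sec:upper}

We first show that the truth of a formula in a tree is witnessed by an annotation that satisfies a local condition and a regular condition on paths. We then search for the tree and its annotation by solving a parity game. We write DPA for deterministic parity word automaton, and use the following known facts.

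\begin{proposition}\label{prop:known}\leavevmode
\begin{enumerate}
\item Parity games with finitely many colours are determined, and each player has a positional strategy that wins from that player's whole winning region~\cite{EJ91,Zie98}.
\item A B\"uchi automaton with $n$ states can be turned into a DPA with $2^{O(n\log n)}$ states for its language or its complement~\cite{Pit07}. An $\LTL$ formula can be turned into a DPA in doubly exponential time~\cite{VW94,Pit07}.
\item Parity games on order-$k$ pushdown graphs, even collapsible ones, can be solved in $k$-\EXP~\cite{BCH21}.
\end{enumerate}
\end{proposition}

\begin{lemma}\label{lem:simple}
A Boolean combination of $m$ formulas of the forms $\alpha$, $\X\alpha$ and $\alpha\U\alpha'$, with $\alpha,\alpha'$ propositional, has a DPA with at most $4^m$ states, computable in exponential time.
\end{lemma}

\begin{proof}
Each of the $m$ formulas has a deterministic automaton with at most four states that reaches an accepting sink exactly on its models. Take the product. In each product state, evaluate the Boolean combination with exactly the components in their accepting sink counted as true. Colour the state $0$ if the value is true, and $1$ otherwise. Along a run the colour is eventually constant and gives the correct value.
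\end{proof}

\paragraph{Annotations.}
Fix a state formula $\varphi$, let $B$ be its set of basic subformulas, and ignore the propositions that do not occur in it. Let $O$ be a finite set of \emph{obligations}, each with a sign and a coalition. An \emph{annotation} of a tree gives each node $x$ a value $(\lambda(x),\Cur(x),\Inh(x))$ in $V=2^B\times2^O\times2^O$. These are the formulas claimed at $x$, the current obligations, and the obligations inherited from the parent.

The annotation is \emph{locally valid} if the following holds for each node $x$ and each $o\in\Cur(x)$, where $A$ is the coalition of $o$ and $Y$ is the set of children $y$ with $o\in\Inh(y)$:
\begin{itemize}
\item if $o$ is positive, some $A$-decision available at $x$ has all its results in $Y$;
\item if $o$ is negative, every $A$-decision available at $x$ has a result in $Y$.
\end{itemize}

\begin{theorem}\label{thm:annot}
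One can construct $O$ and a DPA $\cW$ over $2^{\p{AP}}\times V$ such that a tree satisfies $\varphi$ iff it has a locally valid annotation for which $\cW$ accepts every path from the root. The construction time, $|V|$ and $|\cW|$ are at most $\Tower(|\varphi|^{O(1)},j)$. Here $j=1$ for $\ATL$ and $\ATL^*[1,1]$, $j=2$ for $\ATL^*[\infty,1]$ and $\ATL^*[1,\infty]$, and $j=3$ in general.
\end{theorem}

\begin{proof}
For $\beta=\str{A}\psi\in B$, view $\psi$ as an $\LTL$ formula over $\p{AP}\cup B$, and let $\cD_\beta$ be a DPA for it. At a node $x$ this automaton reads $\ell(x)=\p{Lab}(x)\cup\lambda(x)$.

\emph{The general construction.} The obligations are the triples $(\beta,\pm,u)$, where $u$ is a state of $\cD_\beta$. The coalition is that of $\beta$. Let $o\cdot\ell$ be the result of advancing the state in $o$ on the letter $\ell$. The automaton $\cW$ checks the following on a path $x_0x_1\dots$.
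\begin{itemize}
\item[(W1)] $\ell(x_0)$ satisfies $\varphi$, viewed as a propositional formula over $\p{AP}\cup B$.
\item[(W2)] For all $i$ and $\beta$, with $u$ the initial state of $\cD_\beta$, the set $\Cur(x_i)$ contains $(\beta,+,u)$ if $\beta\in\lambda(x_i)$, and $(\beta,-,u)$ otherwise.
\item[(W3)] If $o\in\Cur(x_i)\cap\Inh(x_{i+1})$, then $o\cdot\ell(x_i)\in\Cur(x_{i+1})$.
\item[(W4)] The states along a thread satisfy the parity condition iff its sign is positive. A \emph{thread} is an infinite sequence $(o_i)_{i\ge m}$ with $o_i\in\Cur(x_i)\cap\Inh(x_{i+1})$ and $o_{i+1}=o_i\cdot\ell(x_i)$.
\end{itemize}
A B\"uchi automaton with $|O|^{O(1)}$ states can guess a violation. For (W4) it guesses the thread and its dominant colour. Hence $\cW$ has $2^{|O|^{O(1)}}$ states. By Lemma~\ref{lem:simple} and Proposition~\ref{prop:known}, $|O|$ is linear in $|\varphi|$ for $\ATL$, exponential if $t=1$, and doubly exponential in general.

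Suppose a locally valid annotation satisfies (W1)--(W4) on all paths. We show by induction on $\beta=\str{A}\psi$ that $\beta\in\lambda(x)$ iff $\beta$ holds at $x$. If $\beta\in\lambda(x)$, coalition $A$ starts with the positive obligation from (W2), plays the decision given by local validity, and updates the obligation by (W3). Every outcome carries a positive thread, so it satisfies $\psi$ by (W4) and the induction hypothesis. If $\beta\notin\lambda(x)$, then against any strategy of $A$, local validity gives step by step an outcome that carries a negative thread. This outcome violates $\psi$. The claim follows, and by (W1) the tree satisfies $\varphi$.

Conversely, suppose the tree satisfies $\varphi$, and let $\lambda$ record the true basic formulas. For each $\beta=\str{A}\psi$ consider the parity game on pairs $(x,u)$ in which $A$ picks an available decision, the opponent picks one of its results, and $u$ advances on $\ell(x)$. For initial $u$, coalition $A$ wins from $(x,u)$ iff $\beta$ holds at $x$. Fix positional winning strategies for both players. Put $(\beta,+,u)$ in $\Cur(x)$ if $A$ wins from $(x,u)$, and put $(\beta,-,u)$ there otherwise. A child $y$ inherits this obligation if the winner's strategy allows the round from $(x,u)$ to end in $y$. Local validity and (W1)--(W3) are immediate. Each thread is a play that follows the winner's strategy, which gives (W4).

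\emph{The case $d=1$.} Now the basic formulas matter only at the root. Take $O=B\times\{+,-\}$, and let the propositions $\p{cur}_o$ and $\p{inh}_o$ express membership in $\Cur$ and $\Inh$. Let $\cW$ be a DPA for the conjunction of (W1), all formulas $\G(\p{inh}_o\to\p{cur}_o)$, and, for each $\beta=\str{A}\psi$,
\[
(\beta\to\p{cur}_{\beta,+})\wedge(\neg\beta\to\p{cur}_{\beta,-})\wedge
\bigl((\G\,\p{cur}_{\beta,+})\to\psi\bigr)\wedge\bigl((\G\,\p{cur}_{\beta,-})\to\neg\psi\bigr).
\]
This $\LTL$ formula has polynomial size, and Lemma~\ref{lem:simple} applies to it if $t=1$. So $\cW$ is doubly exponential, and exponential if $t=1$. Soundness follows as above. For completeness, consider the game for $\beta$ from the root. Put the winner's obligation in $\Cur$ and $\Inh$ at exactly the nodes reachable under the winner's strategy, and put the other obligation nowhere.
\end{proof}

\subsection{Upper bounds for pushdown module checking}

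\begin{theorem}\label{thm:game}
Given an open $k$-PMS $\cS$, one can construct, in time polynomial in $|\cS|$, $|V|$ and $|\cW|$, an order-$k$ pushdown parity game that Player~0 wins iff some tree in $\exec(\cS)$ satisfies $\varphi$.
\end{theorem}

\begin{proof}
A main position consists of a configuration of $\cS$, the annotation $v$ of the current node, and the state of $\cW$ after reading this node. Its colour is that of the state of $\cW$. Player~0 chooses the annotation of the root.

Let $q_1,\dots,q_m$ be the control states of the successors of the current configuration. Player~0 proposes a list $v_1,\dots,v_m$ over $V\cup\{\bot\}$, where $\bot$ means that the child is removed. The list is \emph{legal} if this pruning is permitted and $v$ is locally valid with respect to the remaining children. Player~0 loses if it is illegal. Otherwise Player~1 picks $i$ with $v_i\ne\bot$, and play moves to the $i$-th successor with annotation $v_i$.

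The strategies of Player~0 that propose only legal lists correspond to the trees in $\exec(\cS)$ with a locally valid annotation. Such a strategy wins iff $\cW$ accepts all paths. So the game is correct by Theorem~\ref{thm:annot}.

To keep the game small, Player~0 pushes the list on the stack, one entry at a time, using fresh symbols. The control remembers the old top symbol and the finite part of the main position. Given these, legality is a Boolean formula of size polynomial in $|\cS|$ and $|V|$ over atoms ``$v_i=v'$''. Player~1 has two options.
\begin{itemize}
\item He challenges the list. The players evaluate the formula in the usual way, and the atom they reach is decided by popping to the relevant entry.
\item He names an index $i$. The list is popped and $v_i$ is remembered. He loses if $v_i=\bot$. Otherwise $\p{op}(q_i)$ is executed.
\end{itemize}
Rounds have bounded length, and their auxiliary positions get the least significant colour.

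In~\cite{BCH21}, an operation that cannot be performed is disabled rather than ignored. To match this convention, Player~0 either performs the operation or claims that it is disabled. Player~1 may accept the claim, or win by performing the operation.
\end{proof}

Theorems~\ref{thm:annot} and~\ref{thm:game} and Proposition~\ref{prop:known}(3) give the upper bounds in parts 1 and 3 of Theorem~\ref{thm:main}. The proof does not depend on what the operations of $\cS$ do, so these bounds also hold for collapsible stacks.

Finally, suppose that the system is fixed and $d,t$ are finite. Over its propositions and agents there are finitely many inequivalent formulas with at most $d(t+1)$ nested non-Boolean operators. The equivalence class of the input can be computed bottom-up from a finite table, and it determines the answer. This proves the last sentence of part~2.

\section{Hardness of pushdown module checking}\label{sec:lower}

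The lower bounds in part~1 of Theorem~\ref{thm:main} follow from the next result. We prove it in Sections~\ref{sec:enc}--\ref{sec:form}, and pass to a fixed system in Section~\ref{sec:fixed}.

\begin{theorem}\label{thm:red}
Let $k\ge1$, $j\in\{1,2,3\}$, and let $L$ be a language in $(k+j)$-\EXP. From a word $x$ one can compute in polynomial time an open turn-based $k$-PMS $\cS_j$ over $\{\sys,\env\}$ and an $\X$-free formula $\varphi_j$ such that $x\in L$ iff some tree in $\exec(\cS_j)$ satisfies $\varphi_j$. The stack alphabet and the branching degree are bounded independently of $x$. Moreover:
\begin{enumerate}
\item $\varphi_1$ is a conjunction of formulas $\A\F p$ with $p$ atomic;
\item $\varphi_2$ can be chosen in $\ATL^*[1,2]$, or in $\CTL^+\cap\ATL^*[2,1]$;
\item $\varphi_3$ is in $\ATL^*[2,2]$, and has just one quantifier other than $\A$ and $\E$.
\end{enumerate}
\end{theorem}

\subsection{Encoding of computations}\label{sec:enc}

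An \emph{order-$k$ machine} $\cM$ has existential and universal states, a $k$-stack (none if $k=0$), and a cyclic tape of $N$ cells. The head moves one cell to the right at every step. The state, the symbol read, the top stack symbol and a flag $e$ determine a nonempty set of moves. The flag is $1$ iff the head is on the last cell. A move gives a new state, a symbol to write, and at most one stack operation. The tape initially holds $x$ followed by blanks. The machine \emph{accepts $x$ in space $N$} if the existential player can force a move into an accepting state.

Number the steps from $0$, and let $r_i$ and $w_i$ be the symbols read and written at step $i$. A \emph{pseudo-run} is defined like a run, except that the $r_i$ with $i\ge N$ are arbitrary. It is a run iff $r_{i+N}=w_i$ whenever both are defined.

A $k$-stack can hold a $(k-1)$-stack together with a \emph{log}, which can be read backwards once the $(k-1)$-stack is no longer needed. For $k=1$ the log is the stack. For $k\ge2$, we work on the topmost $(k-1)$-stack and log a symbol $\sigma$ by executing $\push_1^\sigma$, $\push_k$, $\pop_1$. Successive operations $\pop_k$ then expose the logged symbols in reverse order. A log always starts with a marker.

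The next fact is due to Engelfriet~\cite{Eng91}, and to~\cite{LLS84} for $k=1$. We include the argument for our form of machine.

\begin{proposition}\label{prop:eng}
Let $k,h\ge0$ and let $L$ be in $(k+h+1)$-\EXP. There are an order-$k$ machine $\cM$ and a polynomial $P$ with $P(m)>m$ such that $x\in L$ iff $\cM$ accepts $x$ in space $\Tower(P(|x|),h)$.
\end{proposition}

\begin{proof}
We use induction on $k$. For $k=0$ this is the characterization of alternating space in~\cite{CKS81}. A two-way head is simulated by a mark on the tape, using at most two sweeps per step.

For $k\ge1$, take an order-$(k-1)$ machine for $L$ in space $N=2^{N'}$, where $N'=\Tower(P(|x|),h)$. With $N'$ cells and several tracks, an order-$k$ machine can store $x$ and count up to $N$. It simulates a pseudo-run, guessing the $r_i$ with $i\ge N$ existentially and logging the pairs $(r_i,w_i)$. When the pseudo-run accepts, the machine universally selects a log entry $i$ and reads back $N$ more entries. It accepts if $r_i=w_{i-N}$ or the log is exhausted.
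\end{proof}

If $L$ is in $k$-\EXP, the order-$(k-1)$ machine in this proof has polynomial $N$. Then $x$ and the counters fit in polynomially many control states. Giving the existential choices to $\env$ and the universal ones to $\sys$ yields a $k$-PMS that has a tree satisfying $\A\F\,\p{acc}$ iff $x\in L$, where $\p{acc}$ labels the accepting states. This completes part~3 of Theorem~\ref{thm:main}. It is the known lower bound for reachability games~\cite{CW07}.

\paragraph{Building blocks.}
Put $n=P(|x|)$. We describe systems as programs with polynomially many control states. To \emph{display} $p$ is to pass through one state labelled $p$. A \emph{guess} is a choice of $\env$. A \emph{split} is a choice at which all successors are meant to be kept. It belongs to $\sys$ unless stated otherwise. We copy the top symbol into the control before a split, so the successors of a split state do not depend on the stack. They also differ from the split state itself. The state of the simulated machine is kept in the control.

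The routine $\p{Step}(\cM,e)$ simulates one step with flag $e$.
\begin{enumerate}
\item Guess the symbol $\sigma$ that is read, and display $\p{rd}_\sigma$. Until a step with flag $1$ has been completed, $\sigma$ is forced to be the next symbol of the initial tape.
\item Choose a move, by a guess if the state of $\cM$ is existential and by a split otherwise.
\item Execute its stack operation, and display $\p{wr}_{\sigma'}$ for the symbol $\sigma'$ written. Display $\p{acc}$ if the new state is accepting.
\end{enumerate}

The routine $\p{Cell}(\cM)$ generates a \emph{cell}, which is a step preceded by an address.
\begin{enumerate}
\item Display $\p{cell}$.
\item Guess an \emph{address} $b_1\dots b_n$, least significant bit first. In the very first cell it is forced to be $0$. Using a carry, compute its successor $c_1\dots c_n$ modulo $2^n$ on the fly. After guessing $b_i$, display $a_{i,b_i}$ and then $s_{i,c_i}$.
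\item Run $\p{Step}(\cM,e)$, where $e$ is the final carry. Display $\p{end}$.
\end{enumerate}
A sequence of cells is divided into \emph{rows}, by ending a row after each cell with $e=1$. The sequence is \emph{correct} if:
\begin{itemize}
\item[(C1)] each address after the first is the successor computed in the preceding cell;
\item[(C2)] cell $i+2^n$, if it exists, reads the symbol written by cell $i$.
\end{itemize}
Under (C1), cell $i$ has address $i\bmod2^n$, complete rows have $2^n$ cells, and the steps form a pseudo-run in space $2^n$. A correct sequence therefore describes a run.

\subsection{Formulas without nesting}

For $j=1$, Proposition~\ref{prop:eng} gives a machine $\cM$ for $L$ of order $k-1$ and space $2^n$. The system $\cS_1$ repeats $\p{Cell}(\cM)$. It logs the bits $b_i$ and $c_i$ (without their indices), the symbols read and written, and the boundaries of cells and rows. After a cell in which $\cM$ accepts, it reads the log backwards and recovers the bit indices by counting. By binary splits, $\sys$ selects one of the following tests.
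\begin{enumerate}
\item It selects an address bit $b_i$ of some cell. The system compares it with the bit $c_i$ of the preceding cell. If they agree, it enters a sink labelled by $\p{ok}$ and by all propositions $p_{i',b}$ with $1\le i'\le n$ and $b\in\{0,1\}$.
\item It selects a cell, and the system displays $p_{i,b_i}$ for each bit $b_i$ of its address. By binary guesses, $\env$ then selects a cell of the preceding row, and the system displays $p_{i,1-b'_i}$ for each bit $b'_i$ of that address. If the first cell reads what the second one writes, the system enters a sink labelled only by $\p{ok}$.
\end{enumerate}
If $\sys$ selects nothing, or the required preceding cell or row does not exist, the system enters the fully labelled sink. If a comparison fails or $\env$ selects nothing, it enters an unlabelled sink. Let
\[
\varphi_1=\A\F\,\p{ok}\wedge\bigwedge_{i,b}\A\F\,p_{i,b}.
\]
When two cells are selected in the second test, all $p_{i,b}$ are displayed iff their addresses are equal.

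Suppose a tree satisfies $\varphi_1$. Then every path reaches the tests. The first test forces (C1), and the second then forces (C2). The tree keeps some move at each existential step and all moves at each universal step, and all its branches describe accepting runs. Hence $\cM$ accepts $x$. Conversely, if $\cM$ accepts $x$, the environment guesses addresses and symbols truthfully, follows a winning strategy of the existential player, and selects the cell with the same address in the second test. This tree satisfies $\varphi_1$, which proves the case $j=1$.

\subsection{Construction of the open systems $\cS_2$ and $\cS_3$}

For $j=2$, take a machine $\cM$ for $L$ of order $k$ and space $2^n$. The system $\cS_2$ repeats the following forever. It displays $\p{row}$, generates one row using $\p{Cell}(\cM)$, and enters a state labelled $\p{fork}$. There $\sys$ chooses between the next row and a state labelled $\p{exit}$.

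After $\p{exit}$, a sequence of $n$ binary splits chooses a \emph{query} $z\in\{0,1\}^n$, and $\p{qry}_i$ is displayed iff $z_i=1$. The environment then guesses a tape symbol $\sigma$, the \emph{answer}, and the system stays in a sink labelled $\p{ans}_\sigma$. All nodes of row $m$, including its $\p{row}$, $\p{fork}$ and $\p{exit}$ nodes, also carry the label $\p{col}_{m\bmod3}$.

For $j=3$, take a machine $\cM$ for $L$ of order $k$ and space $N=2^{2^n}$. Let $\mathcal C$ be the deterministic order-$0$ machine, without accepting states, that starts on $2^n$ zeros and adds $1$ modulo $N$ to its tape in each sweep. The system $\cS_3$ is built like $\cS_2$, with the following changes.
\begin{itemize}
\item Rows are generated by $\p{Cell}(\mathcal C)$. Thus a whole row serves as an address for $\cM$.
\item Just before each fork, the system runs $\p{Step}(\cM,e')$, where $e'=1$ iff all cells of the row have read $1$. This step displays primed propositions $\p{rd}'_\sigma$ and $\p{wr}'_\sigma$. If it reads $\sigma$, the exit node of the row also carries $\p{last}_\sigma$.
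\item The \emph{group} of a row is the number $g$ of earlier rows with $e'=1$. All nodes of the row, including the exit node, carry $\p{col}'_{g\bmod3}$.
\item All splits belong to $\env$, so $\sys$ chooses only at forks. Each control state is also labelled by its own name.
\end{itemize}

A \emph{main path} is an infinite path from the root that never visits $\p{exit}$. Forks cannot be pruned. So in every tree of $\exec(\cS_j)$, each finite path from the root that avoids $\p{exit}$ extends to a main path.

\subsection{Construction of the formulas $\varphi_2$ and $\varphi_3$}\label{sec:form}

Let $\p{now}(p)=\neg\p{end}\U p$. At the first node of a cell, it says that this cell displays $p$. With colour indices taken modulo $3$, define
\begin{align*}
\p{Addr}&=\bigwedge_i\bigl(\p{now}(a_{i,1})\leftrightarrow\F\,\p{qry}_i\bigr),\\
\p{Read}&=\bigwedge_\sigma\bigl(\p{now}(\p{rd}_\sigma)\to\F\,\p{ans}_\sigma\bigr),\\
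\p{Write}&=\bigwedge_\sigma\bigl(\p{now}(\p{wr}_\sigma)\to\F\,\p{ans}_\sigma\bigr),\\
\p{Same}&=\bigvee_c(\p{col}_c\U\p{exit}),\\
\p{Next}&=\bigvee_c\Bigl(\p{col}_c\wedge\bigl(\neg\p{col}_{c+2}\U(\p{exit}\wedge\p{col}_{c+1})\bigr)\Bigr).
\end{align*}
Consider a path at the first node of a cell in row $m$. It satisfies $\p{Same}$ iff it exits at the end of row $m$, and $\p{Next}$ iff it exits at the end of row $m+1$. If the path exits, $\p{Addr}$ says that the query is the address of this cell. Likewise $\p{Read}$ and $\p{Write}$ say that the answer is the symbol read, respectively written, by this cell. The following formula has no nested temporal modalities:
\begin{align*}
\psi={}&\bigwedge_{i,c}\Bigl(s_{i,c}\to\neg(\neg a_{i,c}\U a_{i,1-c})\Bigr)\\
&\wedge\Bigl((\p{cell}\wedge\p{Addr})\to\bigl((\p{Same}\to\p{Read})\wedge(\p{Next}\to\p{Write})\bigr)\Bigr).
\end{align*}

\begin{lemma}\label{lem:tape}
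Let $j\in\{2,3\}$, and let $\cT\in\exec(\cS_j)$ keep all successors of splits. Then $\cT\models\A\G\psi$ iff both of the following hold:
\begin{itemize}
\item[(a)] the cells on every main path are correct;
\item[(b)] on every path that exits from a row with query $z$, the answer is the symbol read at address $z$ in that row.
\end{itemize}
\end{lemma}

\begin{proof}
The first conjunct of $\psi$ says that after $s_{i,c}$, the next $i$-th address bit, if there is one, equals $c$. So it holds everywhere iff (C1) holds on all main paths.

Assume this. On a path that never exits, the second conjunct always holds. On a path that exits from row $m$ with query $z$, it holds everywhere iff the answer equals the symbol read at address $z$ in row $m$ and, if $m\ge1$, the symbol written at address $z$ in row $m-1$. For every main path, every $m$ and every $z$, the tree contains a path that follows the main path through row $m$ and then exits with query $z$. Hence the second conjunct holds everywhere iff (b) holds and (C2) holds on all main paths.
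\end{proof}

\paragraph{The case $j=2$.}
The formulas
\[
\varphi_2=\A\F(\p{acc}\vee\p{exit})\wedge\A\G\psi
\qquad\text{and}\qquad
\varphi'_2=\A\F(\p{acc}\vee\p{exit})\wedge\A\G\A\psi
\]
are equivalent. The first is in $\ATL^*[1,2]$, and the second is in $\CTL^+\cap\ATL^*[2,1]$.

Splits of $\cS_2$ cannot be pruned. If a tree satisfies $\varphi_2$, then by Lemma~\ref{lem:tape} its main paths describe runs of $\cM$, and each of them displays $\p{acc}$. They include all universal moves, so $\cM$ accepts $x$. Conversely, if $\cM$ accepts $x$, the environment follows a winning strategy and guesses addresses, symbols and answers truthfully. By Lemma~\ref{lem:tape}, this tree satisfies $\varphi_2$.

\paragraph{The case $j=3$.}
Let $\p{Next}'$ be $\p{Next}$ with $\p{col}'$ in place of $\p{col}$. It says that the path exits from a row of the next group. With $q$ ranging over the split states and $q'$ over the successors of $q$, define
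\begin{align*}
\p{Keep}&=\A\G\bigwedge_{q,q'}\bigl(q\to\E(q\U q')\bigr),\\
\chi&=\p{Next}'\wedge\bigwedge_\sigma\bigl((\neg\p{fork}\U\p{wr}'_\sigma)\to\F\,\p{last}_\sigma\bigr)
\wedge\Bigl(\bigl((\p{cell}\wedge\p{Addr})\to\p{Read}\bigr)\U\p{fork}\Bigr),\\
\varphi_3&=\varphi'_2\wedge\p{Keep}\wedge\A\G\bigl(\p{row}\to\str{\sys}\chi\bigr).
\end{align*}
Then $\varphi_3\in\ATL^*[2,2]$, and $\p{Keep}$ says that all successors of splits are kept.

\begin{lemma}
Some tree in $\exec(\cS_3)$ satisfies $\varphi_3$ iff $\cM$ accepts $x$ in space $N$.
\end{lemma}

\begin{proof}
Let $\cT\models\varphi_3$, and let $\pi$ be a main path. By Lemma~\ref{lem:tape}, the cells on $\pi$ describe the run of $\mathcal C$. So row $m$ reads the binary code of $m\bmod N$ and belongs to group $\lfloor m/N\rfloor$. The steps of $\cM$ along $\pi$, one per row, therefore form a pseudo-run in space $N$. Write $r_m$ and $w_m$ for their symbols. We show that $r_{m+N}=w_m$.

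Let $f$ be a strategy of $\sys$ that enforces $\chi$ from the first node of row $m$ on $\pi$. The suffix of $\pi$ from that node violates $\p{Next}'$, so it is not an outcome of $f$. Hence there is a first fork on this suffix at which $f$ exits, say at the end of row $m'$. Since $\sys$ chooses only at forks, every path that follows $\pi$ to this fork and exits is an outcome. These outcomes include all queries $z$.

By the first conjunct of $\chi$, we have $\lfloor m'/N\rfloor=\lfloor m/N\rfloor+1$. By the third, the answer to query $z$ is the bit read at address $z$ in row $m$. By Lemma~\ref{lem:tape}(b), it is also the bit read at address $z$ in row $m'$. This holds for all $z$, so $m'\equiv m\pmod N$, and hence $m'=m+N$. The second conjunct now gives $r_{m+N}=w_m$.

Thus all main paths describe runs of $\cM$, and they all display $\p{acc}$. By $\p{Keep}$ they include all universal moves. So $\cM$ accepts $x$.

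Conversely, suppose $\cM$ accepts $x$. Let the environment keep all successors of splits, follow a winning strategy, and make all other guesses truthfully. Then $\p{Keep}$ and $\varphi'_2$ hold. From the first node of row $m$, the strategy that exits at the end of row $m+N$ enforces $\chi$.
\end{proof}

This completes the proof of Theorem~\ref{thm:red}.

\subsection{A fixed system}\label{sec:fixed}

We now move the finite control of a system into the formula.

\begin{lemma}\label{lem:univ}
For all $k$, $\Gamma$ and $b$, there is an open turn-based $k$-PMS $\cU$ over $\{\sys,\env\}$ with the following property. Let $\cS$ be any such system with stack alphabet $\Gamma$, branching degree at most $b$, and at most one operation per step. Let $\varphi$ be an $\X$-free Boolean combination of basic formulas in $\ATL^*[d,t]$. Then one can compute in polynomial time a formula that holds in some tree of $\exec(\cU)$ iff $\varphi$ holds in some tree of $\exec(\cS)$. This formula can be chosen in $\ATL^*[d,\infty]$ or in $\ATL^*[\infty,t]$, and in $\CTL$ if $\varphi$ is in $\CTL$.
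\end{lemma}

\begin{proof}
A \emph{type} is a tuple $\theta=(\gamma,\p{ag},o_1,\dots,o_m)$, where $1\le m\le b$, $\gamma\in\Gamma\cup\{\gamma_0\}$, $\p{ag}$ is an agent, and each $o_i$ is a stack operation or is empty. The system $\cU$ has the following states:
\begin{itemize}
\item an initial state, labelled $\p{main}$;
\item the pairs $(i,o)$, labelled $\p{main}$ and $\p{act}_i$, which execute $o$ on entry;
\item a state $\p{tick}$ and the types, each labelled by its own name.
\end{itemize}
Every main state leads to $\p{tick}$. From $\p{tick}$, the environment moves to $\p{tick}$ or to a type whose first component is the top stack symbol. From $\theta$, the agent $\p{ag}$ moves to one of the states $(i,o_i)$.

Number the control states of $\cS$ from $1$, and list the successors for $(q,\gamma)$ as $\p{succ}_i(q,\gamma)$. Let $\theta(q,\gamma)$ be the type consisting of $\gamma$, the owner, and the operations of these successors. The \emph{expansion} of a tree in $\exec(\cS)$ replaces each node with control state $q$ and top symbol $\gamma$ by a chain: one main node, $q$ ticks, and the node $\theta(q,\gamma)$. The expansion is a tree in $\exec(\cU)$.

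Let $\nx$ stand throughout for $\X$, or throughout for $\A\X$. Define
\begin{align*}
\p{code}_q&=\p{main}\wedge\bigwedge_{i=1}^q\nx^i\p{tick}\wedge\nx^{q+1}\neg\p{tick},\\
\p{move}_q&=\bigvee_\gamma\Bigl(\theta(q,\gamma)\wedge\nx\bigwedge_i\bigl(\p{act}_i\to\p{code}_{\p{succ}_i(q,\gamma)}\bigr)\Bigr),\\
\p{Sim}&=\A\,\p{code}_{q_0}\wedge\A\G\bigwedge_q\bigl(\p{code}_q\to\nx^{q+1}\p{move}_q\bigr).
\end{align*}
The first $\A$ in $\p{Sim}$ is omitted if $\nx=\A\X$.

In an expansion, $\p{code}_q$ holds exactly at the main nodes that represent $q$, whichever path is taken. So expansions satisfy $\p{Sim}$. Conversely, let a tree in $\exec(\cU)$ satisfy $\p{Sim}$, and let $\p{code}_q$ hold on all paths from a main node with top symbol $\gamma$. Then this node is followed by an unbranched chain of $q$ ticks and the single type $\theta(q,\gamma)$. The $i$-th child of the type node, if present, satisfies $\p{code}_{\p{succ}_i(q,\gamma)}$ on all paths and has the right stack. These children can be pruned exactly as in $\cS$. By induction from the root, the tree is an expansion.

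Define $\widehat\varphi$ by replacing each proposition $p$ with $\bigvee_{q:\,p\in\p{Lab}(q)}\p{code}_q$, and recursively replacing $\alpha\U\alpha'$ with $(\p{main}\to\widehat\alpha)\U(\p{main}\wedge\widehat{\alpha'})$. Expansion adds no choices, so the paths and strategies of a tree correspond to those of its expansion. By induction, a subformula holds on a path iff its translation holds on the expanded path. Hence $\p{Sim}\wedge\widehat\varphi$ is the required formula. The choice $\nx=\X$ preserves the bound $d$. The choice $\nx=\A\X$ preserves the bound $t$ and membership in $\CTL$.
\end{proof}

For $j=1,2,3$, apply Theorem~\ref{thm:red} to one $(k+j)$-\EXP-complete language. Choose $\Gamma$ and $b$ large enough for all three families of systems, and let $\cU_k$ be the system of Lemma~\ref{lem:univ}. This gives the lower bounds in part~2, and completes the proof of Theorem~\ref{thm:main}.

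\subsection{One-counter systems}

The same constructions apply to $1$-PMS with $|\Gamma|=1$, whose stack is a counter. Vester~\cite{Ves14} proved 2\EXPS-completeness for the related games with $\LTL$ objectives.

\begin{corollary}
Module checking of one-counter systems is 2\EXPS-complete for $\ATL^+$ and 3\EXPS-complete for $\ATL^*$.
\end{corollary}

\begin{proof}
In Theorem~\ref{thm:game}, keep the list in the control. This gives a one-counter parity game of doubly, respectively triply, exponential size. Such games can be solved in polynomial space~\cite{Ser06}.

The systems $\cS_2$ and $\cS_3$ use only the stack of $\cM$. So it suffices to simulate a deterministic Turing machine with space $2^N$ by a one-counter machine with space $N$. The latter guesses a time in its counter and a position, in binary, on its tape. It claims that the head is at this position at this time, in an accepting state. To justify a claim about the content of a position, it guesses three adjacent contents at the previous time that yield this content. It then universally picks one of them as the new claim and decrements the counter. At time zero it compares the claim with the initial configuration. By induction on time, exactly the true claims can be justified.
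\end{proof}

\section{Undecidability under memoryless strategies}\label{sec:memoryless}

The memoryless setting proposed in~\cite{BMP26} is not formalized there, and we read it as follows. The set $\exec(\cS)$ is unchanged, and $\str{\sys}$ ranges over the strategies whose action at a node depends only on the configuration of that node. We hide no information from either agent. The result therefore applies to every model of imperfect information that includes full observation as a special case.

\begin{theorem}\label{thm:memoryless}
Under memoryless strategies, module checking is $\Pi^1_1$-hard for a fixed $\ATL$ formula, even for two-agent turn-based one-counter systems that never pop.
\end{theorem}

\begin{proof}
It is $\Sigma^1_1$-complete to decide whether a finite set of Wang tiles can tile $\mathbb N\times\mathbb N$ with a given tile occurring infinitely often in row $0$~\cite{Har85}. Encode the edge colours as strings of $\ell$ bits. In the following system all splits are binary and belong to $\env$. They are labelled $\p{split}$, and their two successors are labelled $\p{left}$ and $\p{right}$.

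The unwinding has an infinite spine of splits with counter value $0$. The $m$-th spine node is labelled $\p{spine}_{m\bmod3}$, and leads to the next spine node and to \emph{row} $m$. A row repeats three steps:
\begin{enumerate}
\item guess a tile that matches the previous one horizontally;
\item pass through $2\ell$ splits, each branching off to a \emph{gate}, one for each bit of the north and south colours of the tile;
\item increment the counter.
\end{enumerate}
The nodes of row $0$ that precede gates are labelled $\p{first}$, and guesses of the given tile are marked $\p{rec}$.

A gate for the $i$-th bit of a colour, with value $b$, is labelled $\p{gate}$, $\p{bit}_b$ and $g_c$. Here $c\equiv m$ for north gates and $c\equiv m-1$ for south gates, modulo $3$. Its only successor is the control state $\p{test}_i$, which is shared by all gates of index $i$. There $\sys$ picks $b'\in\{0,1\}$ and moves to $\p{try}_{b'}$. The environment then chooses between two sinks, $\p{good}$ and $\p{bad}$.

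Put $\p{stop}_c=\p{spine}_{c+2}\vee g_{c+1}\vee g_{c+2}$, and read $\E\X$ as $\neg\A\X\neg$. Let $\varphi$ be the fixed formula
\begin{align*}
&\A\G\bigl(\p{split}\to(\E\X\,\p{left}\wedge\E\X\,\p{right})\bigr)\wedge\A\G\bigl(\p{first}\to\A\F(\p{rec}\vee\p{gate})\bigr)\\
&\wedge\bigwedge_{b}\A\G\bigl(\p{bit}_b\to\A\X\A\X(\p{try}_{1-b}\to\A\X\,\p{bad})\bigr)\\
&\wedge\bigwedge_{c}\A\G\bigl(\p{spine}_c\to\str{\sys}(\p{stop}_c\R\neg\p{bad})\bigr).
\end{align*}
From the $m$-th spine node, with $c\equiv m$, the gates reachable without meeting $\p{stop}_c$ are exactly the north gates of row $m$ and the south gates of row $m+1$.

Suppose a tree satisfies $\varphi$. In each row choose an infinite branch that avoids the gates. This places a tile at each position $(m,h)$. The tiles match horizontally, and the given tile recurs in row $0$. Take a memoryless strategy that witnesses the last conjunct at the $m$-th spine node. Let $f(i,h)$ be its action at $\p{test}_i$ with counter value $h$. To avoid $\p{bad}$, the action $f(i,h)$ must equal both the $i$-th north bit at $(m,h)$ and the $i$-th south bit at $(m+1,h)$. So the tiles match vertically.

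Conversely, given a recurring tiling, the environment guesses its tiles and keeps both successors of every split. Below a gate with value $b$, it keeps only $\p{good}$ after $\p{try}_b$ and only $\p{bad}$ after $\p{try}_{1-b}$. At the $m$-th spine node, $\sys$ wins by letting $f(i,h)$ be the $i$-th north bit at $(m,h)$. So this tree satisfies $\varphi$.

Hence all trees satisfy $\neg\varphi$ iff there is no recurring tiling.
\end{proof}

\section{Conclusion}\label{sec:conc}

Three independent features raise the complexity of pushdown module checking. Each order of the stack costs one exponential, nesting of strategic quantifiers costs one, and nesting of temporal modalities costs one. The 4\EXP\ bound of~\cite{BMP26} is the case of order one with both kinds of nesting, and $\ATL^+$ lies one exponential below it. For $\ATL$, $\ATL^+$ and $\ATL^*$, fixing the system does not lower the complexity.

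The proof of Theorem~\ref{thm:memoryless} needs a system agent that sees the height of the stack, and an environment that prunes according to the history. We have not considered the variants in which the stack is hidden from the system agents or the environment is also memoryless.

\end{document}
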